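\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Gw}{\Omega}
\newcommand{\bdw}{\partial\Omega}
\newcommand{\gd}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\BK}{\mathbb K}
\newcommand{\BG}{\mathbb G}
\newcommand{\CP}{\mathcal P}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\tr}{\mathrm{tr}_V}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Singular potentials and gradient absorption]{Classification of positive solutions of Schr\"odinger equations with singular potentials and gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_V=\Delta+V$ be a coercive Schr\"odinger operator in a bounded Lipschitz domain $\Gw$, with $|V|\le \bar a\,\mathrm{dist}(\cdot,\bdw)^{-2}$. We study the equation $-L_Vu+u^p|\nabla u|^q=0$ for all $p\ge0$, $1\le q<2$, $p+q>1$, supercritical exponents included. We give a necessary and sufficient condition for a finite measure to be the boundary trace of a solution. We prove that every positive solution, however singular, is an increasing limit of solutions with measure data and is uniquely determined by its boundary trace. For the Hardy potential in a smooth domain, the admissible measures and the removable sets are characterized by a Bessel capacity. For $\Delta u=|\nabla u|^q$ we obtain a bijection between the positive solutions and an explicit class of Borel measures.
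\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gw\subset\mathbb R^N$, $N\ge2$, is a bounded Lipschitz domain, $\gd(x)=\mathrm{dist}(x,\bdw)$ and $L_V=\Delta+V$. The potential is locally H\"older continuous and, for some $\bar a>0$ and $\gamma_0>1$,
\begin{gather}
|V|\le\bar a\,\gd^{-2}\quad\text{in }\Gw,\tag{A1}\\
\int_\Gw|\nabla\phi|^2dx\ge\gamma_0\int_\Gw V\phi^2dx\quad\forall\phi\in H^1_0(\Gw).\tag{A2}
\end{gather}
Our subject is the set of all positive solutions of
\begin{equation}
-L_Vu+u^p|\nabla u|^q=0\quad\text{in }\Gw,\qquad p\ge0,\quad 1\le q<2,\quad p+q>1.\tag{E}
\end{equation}
The case $V=0$, $p=0$ is the viscous Hamilton--Jacobi equation.

Hypotheses (A1), (A2) are those of Marcus \cite{M}. That paper introduces a boundary trace adapted to $L_V$ and, under a further condition on the ground state, estimates positive sub and supersolutions in terms of it. Such estimates are intended for nonlinear boundary value problems, where the basic questions are the following.
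\begin{itemize}
\item[(Q1)] Which finite measures are traces of solutions? Does the measure determine the solution?
\item[(Q2)] Which boundary sets are removable?
\item[(Q3)] Is an arbitrary positive solution determined by its boundary behavior? Is it \emph{$\sigma$-moderate}, that is, an increasing limit of solutions whose traces are finite measures?
\end{itemize}

For $\Delta u=u^p$ in a smooth domain the answers are known. Traces fine enough for (Q3) were constructed by Dynkin and Kuznetsov \cite{DK} and by Marcus and V\'eron \cite{MV1}. The question itself was settled by Mselati \cite{Ms} for $p=2$, by Dynkin \cite{Dy} for $1<p\le 2$, and by Marcus \cite{M1} in general. Ancona and Marcus \cite{AM} studied terms $g(x,u)$ in Lipschitz domains.

Much less is known when the absorption involves the gradient. The closest works all concern $C^2$ domains.
\begin{itemize}
\item Nguyen and V\'eron \cite{NV} treat $\Delta u=|\nabla u|^q$. For $q<(N+1)/N$ they construct solutions with prescribed, possibly unbounded, trace. For larger $q$ they find a capacitary condition which is necessary in (Q1), and they answer (Q2) within the class of $\sigma$-moderate solutions.
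\item Marcus and Nguyen \cite{MN} treat (E) with $V=0$. In the subcritical range they obtain existence and uniqueness for measure data and classify isolated singularities.
\item Gkikas and Nguyen \cite{GN1,GN2} extend the subcritical theory to the Hardy potential and give capacitary conditions in the supercritical range. For existence when the measure is dominated by a small multiple of a capacity, see also \cite{BHNV}.
\end{itemize}
To our knowledge, (Q1)--(Q3) have remained open in the supercritical range, even for $\Delta u=|\nabla u|^q$ in a ball. We answer all three for (E), assuming only (A1) and (A2).

Two features of (E) obstruct the methods used for $u^p$. The difference of two solutions satisfies an equation with a drift of the critical size $1/\gd$. Also, the absorption term is not monotone in the function $u$, is not superadditive and, for $p>0$, is not convex.

As in \cite{M1,AM}, we regard $u$ as a solution of a linear equation $L_Vu=Wu$ and use Ancona's potential theory. As in \cite{DK}, we use conditioned diffusions. Here $W=u^{p-1}|\nabla u|^q$ may be small on large sets. We show that, along quasihyperbolic geodesics, it nevertheless controls the monotone quantity $\gd^{-q}u^{p+q-1}$. Our main estimate, Proposition \ref{key}, compares the Martin kernels of $L_V$ and $L_V-W$, uniformly in the base point. It produces a solution with measure data which lies below $u$ and is comparable to $u$ at any prescribed point. A comparison principle based on homogeneity, Proposition \ref{comp}, then removes the constant.

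The paper is organized as follows. Section 2 collects notation and known results, and Section 3 states the theorems. Section 4 contains the linear estimates and Section 5 the comparison principle. The two general theorems are proved in Section 6. Section 7 deals with the Hardy potential and the Hamilton--Jacobi equation.

\section{Notation and preliminaries}

We fix $x_0\in\Gw$ and put
\[
m=p+q,\qquad \beta=\frac{2-q}{m-1},\qquad B_x=B(x,\gd(x)/2),\qquad d\lambda=\gd^{-N}dx .
\]
For a positive function $v$ we write
\[
W_v=v^{m-1}|\nabla\log v|^q,\qquad U_v=\gd^{-q}v^{m-1}.
\]
Thus (E) reads $L_Vu=W_uu$. Solutions are classical. The symbols $\lesssim$ and $\sim$ denote one and two sided inequalities up to constants, and $\mathfrak M_+$ is the set of finite positive Borel measures on $\bdw$. By (A2) and Hardy's inequality there is $c_0>0$ such that
\begin{equation}\label{coer}
Q(\phi):=\int_\Gw(|\nabla\phi|^2-V\phi^2)\ge c_0\int_\Gw(|\nabla\phi|^2+\gd^{-2}\phi^2)\quad\forall\phi\in H^1_0(\Gw).
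\end{equation}
Let $\CP$ be the set of locally H\"older functions $W\ge0$ with $\gd^2W$ bounded. If $W\in\CP$, then $V-W$ again satisfies (A1) and (A2).

\subsection{The quasihyperbolic metric}
Let $\varrho$ be the distance defined by the length element $|dx|/\gd(x)$. The space $(\Gw,\varrho)$ is proper, geodesic and Gromov hyperbolic, and every point of $\Gw$ is joined to every $\xi\in\bdw$ by a geodesic ray \cite{BHK}. Geodesics have unit speed. We say that $y$ lies \emph{between} $x$ and $z$ if $\varrho(x,y)+\varrho(y,z)\le\varrho(x,z)+R_0$, where $R_0$ is a large constant depending only on $\Gw$.

If $\gamma$ is a geodesic from $z$ to $x_0$, then
\begin{equation}\label{john}
\gd(\gamma(t))\ge c\,e^{ct}\gd(z).
\end{equation}
Indeed, geodesics are uniform curves \cite{GO}. Hence, if $l(t)$ is $\gd(z)$ plus the Euclidean length of $\gamma[0,t]$, then $l(t)\le C\gd(\gamma(t))=Cl'(t)$.

\subsection{Green and Martin kernels}
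For $W\in\CP$, let $G^W$ and $K^W$ be the Green and Martin kernels of $L_V-W$, with $K^W(x_0,\cdot)=1$. Let $\BG^W$ and $\BK^W$ be the corresponding operators. The superscript is omitted when $W=0$. Put
\[
g^W(x,y)=\min\{1,(\gd(x)\gd(y))^{(N-2)/2}G^W(x,y)\}.
\]
The following results are due to Ancona \cite{An1,An2}; see also \cite[Section 2]{M}.

The Martin boundary is $\bdw$, and each positive solution of $L_Vv=Wv$ equals $\BK^W[\mu]$ for a unique $\mu\in\mathfrak M_+$. When $\varrho(x,y)\le1$, $G^W$ has the usual singularity and $g^W\sim1$. When $\varrho(x,y)\ge1$, the truncation in $g^W$ only changes a bounded factor. Harnack's inequality and Ancona's inequality take the form
\begin{align}
g^W(x,z)&\le Ce^{C\varrho(z,z')}g^W(x,z'),\label{har}\\
g^W(x,z)&\sim g^W(x,y)\,g^W(y,z)\quad\text{if $y$ lies between $x$ and $z$.}\label{anc}
\end{align}

Let $D_n$ be a uniformly Lipschitz exhaustion of $\Gw$, and let $\omega_n$ be the $L_V$ harmonic measure of $D_n$ at $x_0$. Following \cite[Section 7]{M}, we write $\tr v=\nu$ if, for every such exhaustion,
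\begin{equation}\label{trace}
\int_{\partial D_n}\phi\, v\,d\omega_n\to\int_{\bdw}\phi\,d\nu\quad\forall\phi\in C(\overline\Gw).
\end{equation}
By the representation of subharmonic functions given there, a positive solution of (E) satisfies $\tr u=\nu$ if and only if
\begin{equation}\label{rep}
u+\BG[W_uu]=\BK[\nu].
\end{equation}
It has such a trace if and only if it has an $L_V$ harmonic majorant.

\subsection{Conditioned diffusions}
For $v=\BK^W[\mu]>0$, let $P^v_x$ be the law of the diffusion $X_t$ started at $x$ with generator
\[
\CL^v=\Delta+2\nabla\log v\cdot\nabla,\qquad \CL^v(\phi/v)=v^{-1}(L_V-W)\phi .
\]
Its lifetime is $\tau=\lim T_n$, where $T_n$ is the exit time from $D_n$. We write $P_x^{W,\xi}$ when $v=K^W(\cdot,\xi)$, $P^\xi_x$ when $v=K(\cdot,\xi)$, and $P_x^\nu$ when $v=\BK[\nu]$. Limits of functions are taken along the path as $t\to\tau$. Put $I_t(F)=\int_0^tF(X_s)\,ds$ and $I(F)=I_\tau(F)$. We use the following standard facts \cite{Do,Pi}.
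\begin{itemize}
\item[(P1)] For $W'\in\CP$ and $F\ge0$,
\[
v(x)\,E^v_x\int_0^\tau e^{-I_t(W')}F(X_t)\,dt=\BG^{W+W'}[Fv](x).
\]
\item[(P2)] $v(x)P^v_x=\int K^W(x,\xi)P_x^{W,\xi}d\mu(\xi)$. Under $P^{W,\xi}_x$ the path converges to $X_\tau=\xi$. Shift invariant events have $P^{W,\xi}_x$-probability $0$ or $1$, independently of $x$.
\item[(P3)] (Fatou--Na\"im--Doob.) $P^v$-a.s., $\BK^W[\mu']/v\to\frac{d\mu'}{d\mu}(X_\tau)$. If $\BG^W[F]$ is finite, then $\BG^W[F]/v\to0$ $P^v$-a.s.
\item[(P4)] If $h=\BK[\nu]$, then $e^{-I_t(W)}(v/h)(X_t)$ is a local martingale under $P_x^\nu$. Stopped at $T_n$ and normalized, it is the density of $P^v_x$ up to $T_n$. In particular $P^v_x\ll P^\nu_x$ if $v\le h$.
\item[(P5)] For locally bounded $F\ge0$, $E^\nu_{X_t}e^{-I(F)}\to1$ $P^\nu$-a.s. on $\{I(F)<\infty\}$. This is the martingale convergence theorem.
\end{itemize}

\section{Main results}

Conditions (A1), (A2) are assumed throughout. We call $\nu\in\mathfrak M_+$ \emph{admissible} if
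\begin{equation}\label{adm}
\int_\Gw G(x_0,z)K(z,\xi)\min\{\gd^{-2},\gd^{-q}\BK[\nu]^{m-1}\}(z)\,dz<\infty\quad\text{for $\nu$-a.e. }\xi .
\end{equation}
A Borel subset of $\bdw$ is \emph{negligible} if it is null for every admissible measure. The first theorem answers (Q1).

\begin{theorem}\label{T1}
Let $0\ne\nu\in\mathfrak M_+$. Equation {\rm(E)} has a positive solution with $\tr u=\nu$ if and only if $\nu$ is admissible. This solution, denoted $u_\nu$, is unique and is nondecreasing in $\nu$.
\end{theorem}

We set $u_0=0$. The \emph{singular set} of a positive solution $u$ is
\[
S(u)=\Big\{\xi\in\bdw:\int_\Gw G(x_0,z)K(z,\xi)W_u(z)\,dz=\infty\Big\}.
\]
We say that $u$ \emph{vanishes off} a compact set $F\subset\bdw$ if the integrals in \eqref{trace}, with $v=u$, tend to $0$ whenever $\phi=0$ near $F$. The set $F$ is \emph{removable} if no positive solution vanishes off $F$. Our principal result answers (Q2) and (Q3).

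\begin{theorem}\label{T2}
Let $u$ and $v$ be arbitrary positive solutions of {\rm(E)}.

{\rm(i)} For every admissible $\nu$, the function $\min(u,\BK[\nu])$ has a trace, and
\[
\Tr u\,(E):=\sup_{\nu\ \mathrm{admissible}}\tr\big(\min(u,\BK[\nu])\big)(E)
\]
defines a Borel measure on $\bdw$. This measure is $\sigma$-finite off $S(u)$, vanishes on negligible sets, and is infinite on every non-negligible Borel subset of $S(u)$.

{\rm(ii)} There is an increasing sequence of admissible measures $\nu_n$ with $u_{\nu_n}\uparrow u$.

{\rm(iii)} $u\le v$ if and only if $\Tr u\le\Tr v$. In particular $\Tr u$ determines $u$.

Moreover, a compact subset of $\bdw$ is removable if and only if it is negligible.
\end{theorem}

In the next two theorems $\Gw$ is smooth. We denote by $C_{\sigma,m'}$ the Bessel capacity on $\bdw$, where $m'=m/(m-1)$, and by $c_H\in(0,1/4]$ the Hardy constant of $\Gw$.

\begin{theorem}\label{T3}
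Let $V=\gamma\gd^{-2}$ with $\gamma<c_H$, and put
\[
\alpha=\tfrac12+\sqrt{\tfrac14-\gamma},\qquad\sigma=1-\alpha+\frac{1+\alpha-q}{m}.
\]
If $\sigma\le0$, then {\rm(E)} has no positive solution. If $\sigma>0$, then $\nu\in\mathfrak M_+$ is admissible if and only if it vanishes on sets of zero $C_{\sigma,m'}$ capacity, and a compact set $F$ is removable if and only if $C_{\sigma,m'}(F)=0$.
\end{theorem}

For the Hamilton--Jacobi equation we also determine the range of $\Tr$. Functions in $W^{\sigma,q'}(\bdw)$ are taken quasicontinuous.

\begin{theorem}\label{T4}
Let $1<q<2$ and $\sigma=(2-q)/q$. The map $\Tr$ is an order isomorphism from the positive solutions of $\Delta u=|\nabla u|^q$ onto the nonzero Borel measures $\Lambda$ on $\bdw$ with the following two properties.

{\rm(a)} $\Lambda$ vanishes on sets of zero $C_{\sigma,q'}$ capacity.

{\rm(b)} There is $\zeta\in W^{\sigma,q'}(\bdw)$, $0\le\zeta\le1$, $\zeta\not\equiv0$, such that $\int\zeta^{q'}d\Lambda<\infty$ and $\Lambda(E)=\infty$ for every Borel set $E\subset\{\zeta=0\}$ of positive capacity.
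\end{theorem}

\begin{remark}
(i) If $q<(N+1)/N$, the functions $\zeta$ are continuous and points have positive capacity. The solutions in Theorem \ref{T4} then correspond to pairs consisting of a closed set $S\ne\bdw$ and a Radon measure on $\bdw\setminus S$. Existence in this case is due to \cite{NV}.

(ii) For $p>0$ or $V\ne0$ we do not determine which infinite measures belong to the range of $\Tr$. The borderline case $\gamma=c_H$ is excluded by (A2).
\end{remark}

\section{Estimates of the Green and Martin kernels}

Fix $W\in\CP$, and put $w=\gd^2W$ and $\theta=g^W/g\in(0,1]$. Note that $\theta$ satisfies \eqref{har} and \eqref{anc}. Define
\[
\overline W(x)=\int_{B_x}w\,d\lambda,\qquad b(y)=\int_\Gw g(y,\cdot)^2\,\theta(y,\cdot)^3\,w\,d\lambda .
\]

\begin{lemma}\label{local}
There is $\eta>0$ such that, uniformly in $y\in\Gw$,
\begin{equation}\label{L1}
\int g(y,\cdot)^2e^{2\eta\varrho(y,\cdot)}d\lambda\lesssim1,\qquad \int g(y,\cdot)^2w\,d\lambda\lesssim b(y).
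\end{equation}
In particular $g\lesssim e^{-\eta\varrho}$. For each sufficiently small $s>0$ we have, uniformly in $y$ and in $0\le f\le1$,
\begin{equation}\label{L2}
\int g(y,\cdot)^2\theta(y,\cdot)^{-s}f\,d\lambda\lesssim b(y)+\int g(y,\cdot)^2f\,d\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=\gd(y)^{-(N+2)/2}\mathbf 1_{B_y}$, $\Gamma=\BG[\varphi]$ and $\Gamma'=\BG^W[\varphi]$. Both potentials belong to $H^1_0(\Gw)$. Put $\vartheta=\Gamma'/\Gamma\le1$ and $d\pi=\Gamma^2\gd^{-2}dz$. Harnack's inequality and interior gradient estimates give, uniformly in $y$,
\begin{gather*}
d\pi\sim g(y,\cdot)^2d\lambda,\qquad\vartheta\sim\theta(y,\cdot),\qquad\textstyle\int\varphi\Gamma\lesssim1,\\
\gd|\nabla\log\vartheta|\le C_1,\qquad\vartheta\ge\vartheta_0>0\ \text{ on }B_y .
\end{gather*}
Suppose that $\phi$ and $\gd|\nabla\phi|$ are bounded. Testing $-L_V\Gamma=\varphi$ with $\Gamma\phi^2$ and using \eqref{coer}, we get
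\begin{equation}\label{gs}
c_0\int\phi^2d\pi\le Q(\Gamma\phi)=\int\gd^2|\nabla\phi|^2d\pi+\int\varphi\Gamma\phi^2dz .
\end{equation}
Following Agmon \cite{Ag}, take $\phi=\min(e^{\eta\varrho(y,\cdot)},n)$ with $\eta^2=c_0/2$ and let $n\to\infty$. This gives the first inequality in \eqref{L1}, and \eqref{har} gives the pointwise bound.

Let $J=\int w\vartheta\,d\pi$. Since $-L_V(\Gamma-\Gamma')=W\Gamma'$, we have $Q(\Gamma-\Gamma')\le J$. So \eqref{gs} with $\phi=1-\vartheta$ yields
\begin{equation}\label{J}
\int\gd^2|\nabla\vartheta|^2d\pi\le J,\qquad\pi(\vartheta<1/2)\le4J/c_0 .
\end{equation}
For $\ve<1/2$ it follows that $J\le\ve^{-2}\int w\vartheta^3d\pi+4\ve\|w\|_\infty J/c_0$. Taking $\ve$ small we obtain $J\lesssim b(y)$. Moreover $\int w\,d\pi\le2J+\|w\|_\infty\pi(\vartheta<1/2)\lesssim J$. This proves \eqref{L1}.

Finally let $\vartheta_1=2^{-2/s}\vartheta_0$ and $\phi=\min\{(\vartheta^{-s/2}-\vartheta_0^{-s/2})_+,n\}$. This function vanishes on $B_y$. We have $\gd|\nabla\phi|\le sC_1\phi$ on $\{\vartheta<\vartheta_1\}$, and $|\nabla\phi|\le C_s|\nabla\vartheta|$ elsewhere. If $s^2C_1^2\le c_0/2$, then \eqref{gs} and \eqref{J} give $\int\phi^2d\pi\lesssim J$. Letting $n\to\infty$ we find $\int_{\{\vartheta<\vartheta_1\}}\vartheta^{-s}d\pi\lesssim b(y)$, which implies \eqref{L2}.
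\end{proof}

We say that $U\in\CP$ is \emph{subordinate} to $W$ if there are $A,\kappa>0$ such that, for every $z\in\Gw$ and every geodesic $\gamma:[0,T]\to\Gw$ from $z$ to $x_0$,
\begin{equation}\label{sub}
\gd(z)^2U(z)\le Ae^{-\kappa T}+A\int_0^Te^{-\kappa t}\,\overline W(\gamma(t))\,dt .
\end{equation}

\begin{proposition}\label{key}
Let $U$ be subordinate to $W$ (for instance $U=0$), and let $s>0$ be sufficiently small. For $o\in\Gw$ and $\xi\in\bdw$ put
\[
K_o=K(\cdot,\xi)/K(o,\xi),\qquad K^W_o=K^W(\cdot,\xi)/K^W(o,\xi).
\]
Then, with $C$ independent of $o$ and $\xi$,
\begin{align}
&\int_\Gw G(o,\cdot)K_o\,\big(K_o/K_o^W\big)^s\,(W+U)\,dz\le C,\label{K1}\\
&\int_\Gw G^W(o,\cdot)K_o\,U\,dz\le C,\label{K2}\\
&\int_\Gw G(o,\cdot)K_oW\,dz\le C+C\int_\Gw G^W(o,\cdot)K^W_oW\,dz.\label{K3}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: decomposition.} Let $y_0=o,y_1,y_2,\dots$ be the points at integer distances on a geodesic ray from $o$ to $\xi$, and let $\theta_j=\theta(o,y_j)$. Partition $\Gw$ into Borel sets $E_j$ such that, for $z\in E_j$, the point $y_j$ is nearest to $z$ among the $y_i$. By hyperbolicity, $y_j$ then lies between $z$ and every $y_i$. Adding two such inequalities, we see that
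\begin{equation}\label{proj}
\varrho(z,z')\ge|j-j'|-R_0\quad\text{if $y_j$ is nearest to $z$ and $y_{j'}$ is nearest to $z'$.}
\end{equation}
We have $K_o(z)=\lim_iG(z,y_i)/G(o,y_i)$, and likewise for $K_o^W$. So \eqref{anc} gives, for $z\in E_j$,
\begin{equation}\label{ratio}
\frac{K_o(z)}{K^W_o(z)}\sim\frac{\theta_j}{\theta(y_j,z)},\qquad\frac{G^W(o,z)}{G(o,z)}\sim\theta_j\,\theta(y_j,z).
\end{equation}
If in addition $\varrho(o,z)\ge1$, it gives
\begin{equation}\label{prod}
\gd(z)^{N-2}G(o,z)K_o(z)\sim g(y_j,z)^2 .
\end{equation}
On $\{\varrho(o,\cdot)<1\}$ the lower bound in \eqref{prod} remains true. This set contributes a bounded amount to the left sides of \eqref{K1}--\eqref{K3}, and we ignore that contribution.

Let $b_j=\int_{E_j}g(y_j,\cdot)^2\theta(y_j,\cdot)^3w\,d\lambda$. By \eqref{anc} and Lemma \ref{local},
\begin{equation}\label{bb}
b(y_i)\lesssim\sum_je^{-2\eta|i-j|}b_j .
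\end{equation}
By \eqref{prod}, \eqref{L1} and \eqref{bb}, the left side of \eqref{K3} is $\lesssim\sum b(y_j)\lesssim\sum b_j$. By \eqref{ratio} and \eqref{prod}, the integral on its right side is $\gtrsim\sum b_j$. This proves \eqref{K3}.

\emph{Step 2: a bound for $\sum\theta_j^sb(y_j)$.} Let $s\le1$. The function $K_o^W$ is positive and $-(L_V-(1+s)W)K_o^W=sWK^W_o$. Hence
\[
s\int_\Gw G^{(1+s)W}(o,\cdot)\,WK_o^Wdz\le1 .
\]
H\"older's inequality in the Feynman--Kac formula gives $G^{(1+s)W}\ge G\,(G^W/G)^{1+s}$. So, by \eqref{ratio} and \eqref{prod}, the integral over $E_j$ is at least
\[
c\,\theta_j^s\int_{E_j}g(y_j,\cdot)^2\theta(y_j,\cdot)^{2+s}w\,d\lambda\ge c\,\theta_j^sb_j .
\]
Thus $\sum\theta_j^sb_j\lesssim1$. By \eqref{har}, $\theta_i^s\lesssim e^{Cs|i-j|}\theta_j^s$. Therefore, for small $s$, \eqref{bb} implies
\begin{equation}\label{sum}
\sum_j\theta_j^s\,b(y_j)\lesssim1 .
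\end{equation}

\emph{Step 3: the function $U$.} Let $x_0\in E_{j_0}$ and $z\in E_j$, and let $\gamma$ be as in \eqref{sub}. Since geodesic quadrilaterals are thin, each $\gamma(t)$ lies within bounded distance of a geodesic $[z,y_j]$, or of some $y_i$, or of a geodesic $[y_{j_0},x_0]$.

In the first case, $B_{\gamma(t)}$ is contained in the set $Y(z)$ of points between $y_j$ and $z$. Each point belongs to $B_{\gamma(t)}$ only for a set of $t$ of bounded length. In the second case, $\overline W(\gamma(t))\lesssim b(y_i)$ and $t\ge|i-j|-C$, and for a given $i$ these $t$ form a set of bounded length. In the third case, $t\ge|j-j_0|-C$ by \eqref{proj}. The same lower bound holds for $T$. Hence \eqref{sub} gives
\[
\gd(z)^2U(z)\lesssim\int_{Y(z)}w\,d\lambda+\sum_ie^{-\kappa|i-j|}b(y_i)+e^{-\kappa|j-j_0|}.
\]
By \eqref{anc}, Fubini's theorem and \eqref{L1},
\begin{multline*}
\int_{E_j} g(y_j,z)^2\int_{Y(z)}w\,d\lambda\,d\lambda(z)\\
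\lesssim\int g(y_j,x)^2w(x)\int g(x,z)^2d\lambda(z)\,d\lambda(x)\lesssim b(y_j).
\end{multline*}
Together with \eqref{L1} and \eqref{L2}, this yields
\[
\int_{E_j}g(y_j,\cdot)^2\theta(y_j,\cdot)^{-s}\gd^2(W+U)\,d\lambda\lesssim\sum_ie^{-\kappa|i-j|}b(y_i)+e^{-\kappa|j-j_0|}.
\]
Multiply by $\theta_j^s\le 1$ and sum over $j$. If $Cs<\kappa/2$, the sum is bounded by \eqref{sum}. In view of \eqref{ratio} and \eqref{prod}, this is \eqref{K1}. Finally, on $E_j$ we have $G^W/G\lesssim\theta_j^s\lesssim(K_o/K_o^W)^s$, so \eqref{K1} implies \eqref{K2}.
\end{proof}

Put $\Theta(\xi)=E^\xi_{x_0}e^{-I(W)}$. The equivalence in part (ii) below is a form of Ancona's criterion for fine regularity \cite{An3}.

\begin{lemma}\label{reg}
{\rm(i)} If $h=\BK[\nu]$, then $h(x)E_x^\nu e^{-I(W)}=\BK^W[\Theta\nu](x)$. In particular $\Theta(\xi)K^W(\cdot,\xi)\le K(\cdot,\xi)$.

{\rm(ii)} $\Theta(\xi)>0$ if and only if $\int G(x_0,\cdot)K(\cdot,\xi)W\,dz<\infty$.

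{\rm(iii)} If $\Theta(\xi)=0$, then $I(W)=\infty$ $P^{W,\xi}$-a.s.
\end{lemma}

\begin{proof}
(i) The function $k(x)=K(x,\xi)E^\xi_xe^{-I(W)}$ solves $L_Vk=Wk$. If $k\ne0$, then $P^k_x\ll P^\xi_x$ by (P4), so $P^k$-almost every path converges to $\xi$. By (P2), $k$ is a multiple of $K^W(\cdot,\xi)$, and evaluation at $x_0$ shows that the factor is $\Theta(\xi)$. Now integrate against $\nu$.

(ii) The integral equals $E^\xi_{x_0}I(W)$. If it is finite, then $\Theta(\xi)>0$. Conversely, $K/K^W\ge\Theta(\xi)$ by (i), so \eqref{K1} applies.

(iii) Suppose that $P^{W,\xi}(I(W)<\infty)>0$. Then (ii), with $V-W$ in place of $V$, shows that the right side of \eqref{K3} is finite for $o=x_0$. By \eqref{K3} and (ii), $\Theta(\xi)>0$.
\end{proof}

\section{A priori estimates and a comparison principle}

\begin{lemma}\label{apriori}
Let $u$ be a positive solution of {\rm(E)}.

{\rm(i)} $u\le M\gd^{-\beta}$ for some $M<\infty$.

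{\rm(ii)} The functions $z\mapsto\log\big(u(x+\gd(x)z)/u(x)\big)$, $x\in\Gw$, are bounded in $C^{1,1/2}(\{|z|\le1/2\})$. Consequently $W_u\le CU_u$, and $W_u,U_u\in\CP$. The constants depend on $u$ only through $M$.

{\rm(iii)} $U_u$ is subordinate to $W_u$.
\end{lemma}

\begin{proof}
(i) Let $d\in C^2(\Gw)$ be a regularized distance \cite{Li}. Thus $d\sim\gd$, $|\nabla d|+\gd|D^2d|\le C$, and $|\nabla d|\ge c$ on $\{d\le d_0\}$. In $D=\{\ve<d<d_0\}$, the function $\bar u=A(d-\ve)^{-\beta}$ satisfies
\[
L_V\bar u\le CA(d-\ve)^{-\beta-2},\qquad\bar u^p|\nabla\bar u|^q\ge cA^m(d-\ve)^{-\beta-2}.
\]
So, for $A$ large and independent of $\ve$, it is a supersolution and $\bar u\ge u$ on $\{d=d_0\}$.

Suppose that $t=\sup_Du/\bar u>1$. Then the supersolution $t\bar u$ touches $u$ from above inside $D$. Since $q\ge1$, the nonlinearity is locally Lipschitz on $(0,\infty)\times\mathbb R^N$. The strong maximum principle gives $u\equiv t\bar u$ in a component of $D$, which contradicts the boundary behavior. Hence $u\le\bar u$, and we let $\ve\to0$.

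(ii) In $\{|z|<7/8\}$, the function $y(z)=\gd(x)^\beta u(x+\gd(x)z)$ is bounded by $8^\beta M$ and solves $\Delta y+\tilde Vy=y^p|\nabla y|^q$, with $\tilde V$ bounded. As $q<2$, interior $W^{2,r}$ estimates and interpolation bound $|\nabla y|$ in $\{|z|<3/4\}$. As $q\ge1$, the equation can then be written $\Delta y-\mathbf b\cdot\nabla y+\tilde Vy=0$ with $\mathbf b$ bounded. Harnack's inequality and the $W^{2,r}$ estimates give (ii).

(iii) Fix $\ve>0$. If $(m-1)\gd|\nabla\log u|\ge\ve$ at $x$, then by (ii) this quantity is at least $\ve/2$ on a ball of radius $c_\ve\gd(x)$ about $x$. Hence $\gd(x)^2U_u(x)\le C_\ve\overline{W_u}(x)$ at such points. It follows that, along a geodesic $\gamma$ from $z$ to $x_0$, the function $F(t)=u(\gamma(t))^{m-1}$ satisfies
\[
|F'|\le\ve F+C_\ve\,\gd(\gamma)^{q-2}\,\overline{W_u}(\gamma).
\]
Integration gives
\[
F(0)\le e^{\ve T}u(x_0)^{m-1}+C_\ve\int_0^Te^{\ve t}\gd(\gamma(t))^{q-2}\,\overline{W_u}(\gamma(t))\,dt .
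\]
By \eqref{john}, $\gd(z)^{2-q}\le Ce^{-2\kappa t}\gd(\gamma(t))^{2-q}$ for some $\kappa>0$. Multiplying by $\gd(z)^{2-q}$ and choosing $\ve=\kappa$, we obtain \eqref{sub}.
\end{proof}

\begin{proposition}\label{comp}
Let $u,v$ be positive solutions of {\rm(E)} and let $r=v/u$. Each of the following conditions implies $u\le v$.

{\rm(i)} $\inf_\Gw r>0$, and $\liminf r\ge1$ $P^u$-a.s. on the event $\{I(W_u)<\infty\}$.

{\rm(ii)} $\liminf r\ge1$ $P^u$-a.s.
\end{proposition}

\begin{proof}
Write $W=W_u$, $U=U_u$, $f=\gd^2U$ and $\CL=\CL^u$. Constants may depend on $u$ and $v$. Apply \eqref{K2} with $V-W$ in place of $V$, and integrate against the measure which represents $u$ by the kernels $K_o^W$. This shows that
\[
\psi(x):=\frac{\BG^{2W}[Uu](x)}{u(x)}=E^u_x\int_0^\tau e^{-I_t(W)}U(X_t)\,dt
\]
is bounded. We have
\[
\CL\psi=W\psi-U,\qquad\CL r=(W_v-W)r .
\]

\emph{Step 1: {\rm(ii)} implies {\rm(i)}.} Let $\hat r=\sqrt{r(1+\psi)}$. By Lemma \ref{apriori}, $W_v\le Cr^{m-1}U$. Since the geometric mean is concave,
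\[
\frac{2\CL\hat r}{\hat r}\le\frac{\CL r}r+\frac{\CL\psi}{1+\psi}\le\Big(Cr^{m-1}-\frac1{1+\sup\psi}\Big)U .
\]
Hence $\CL\hat r\le0$ on $\{\hat r\le\ve\}$ for some $\ve\in(0,1)$. The process $\min(\hat r,\ve)(X_t)$ is therefore a bounded supermartingale, and by (ii) its limit is $\ve$. It follows that $\hat r\ge\ve$ in $\Gw$, so $\inf r>0$.

Now assume (i) and suppose that $r_0=\inf r<1$. Put $r_1=(1+r_0)/2$. Since $q\ge1$ and $|\nabla\log u|+|\nabla\log v|\le C/\gd$,
\[
W_v=r^{m-1}u^{m-1}|\nabla\log u+\nabla\log r|^q\le r^{m-1}\big(W+Cf\gd^{-1}|\nabla\log r|\big).
\]
Thus, for some $c_1>0$,
\begin{equation}\label{ineq}
\CL r\le-c_1W+Cf\gd^{-1}|\nabla r|\quad\text{on }\{r\le r_1\}.
\end{equation}

\emph{Step 2: if $r(x_n)\to r_0$, then $f(x_n)\to0$.} The function $k=\min(r,r_1)-r_0\ge0$ satisfies $\gd|\nabla k|\le C$ and, in the weak sense, $\Delta k\le C\gd^{-1}|\nabla k|$. The weak Harnack inequality and the Lipschitz bound give $\sup_{B_x}k\le Ck(x)^a$ for some $a>0$. Iterating, we see that for every $R$,
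\[
r\to r_0\quad\text{uniformly on }\{\varrho(\cdot,x_n)\le R\}.
\]
If $(x_n)$ had a limit point in $\Gw$, we would have $r\equiv r_0$. Then $W\equiv0$ by \eqref{ineq}, and (i) would give $r_0\ge1$. Hence $\varrho(x_n,x_0)\to\infty$.

By Lemma \ref{apriori}(ii) and interpolation, $\gd|\nabla r|\to0$ uniformly on the balls above. Integrating \eqref{ineq} against cutoff functions shows that $\overline W\to0$ uniformly on them as well. Now \eqref{sub} gives $\limsup f(x_n)\le Ce^{-\kappa R}$, and $R$ is arbitrary.

\emph{Step 3: conclusion.} For small $\ve>0$ let $\phi=(r_0+\ve-r)_+/\ve$. Then $0\le\phi\le1$ and $\sup\phi=1$. By Step 2, $f_\ve:=\sup_{\{\phi>0\}}f\to0$ as $\ve\to0$. The function $\phi^2$ is locally $C^{1,1}$. For $\ve\le2c_1$, \eqref{ineq} and Young's inequality give
\[
\CL(\phi^2)\ge2|\nabla\phi|^2+\frac{2c_1}{\ve}W\phi-2Cf\gd^{-1}\phi|\nabla\phi|\ge W\phi^2-C^2f_\ve U .
\]
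By It\^o's formula,
\[
\phi(x)^2\le E_x^u\big[e^{-I_{T_n}(W)}\phi(X_{T_n})^2\big]+C^2f_\ve\,\psi(x).
\]
The expectation tends to $0$ as $n\to\infty$. Indeed, on $\{I(W)<\infty\}$ we have $\phi\to0$ by (i), and on the complementary event the exponential tends to $0$. Thus $1\le C^2f_\ve\sup\psi$, which is false for small $\ve$.
\end{proof}

\section{The boundary trace of positive solutions}

\begin{lemma}\label{band}
Let $0\ne\nu\in\mathfrak M_+$ and $h=\BK[\nu]$. Then $\nu$ is admissible if and only if $I(U_h)<\infty$ $P^\nu$-a.s. If $\nu\ll\sum_j\nu_j$ for a sequence of admissible measures $\nu_j$, then $\nu$ is admissible.
\end{lemma}

\begin{proof}
Let $W=\min(\gd^{-2},U_h)\in\CP$. By Lemma \ref{reg}(ii) and (P2), condition \eqref{adm} means that $I(W)<\infty$ $P^\nu$-a.s.

Suppose that $U_h(x)\ge\gd(x)^{-2}$. By Harnack's inequality, $W\ge c\,\gd(x)^{-2}$ on $B_x$. The drift is $O(1/\gd)$, so with probability at least $c$ the process started at $x$ stays in $B_x$ for time $\gd(x)^2$. By the conditional Borel--Cantelli lemma, almost every path with $I(W)<\infty$ eventually avoids $\{U_h\ge\gd^{-2}\}$. For such a path $I(U_h)<\infty$. This proves the first assertion.

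By (P3), $h/\BK[\nu_j]$ has a finite limit $P^{\nu_j}$-a.s. Hence $I(U_h)<\infty$ $P^{\nu_j}$-a.s. for every $j$. By (P2), the same holds $P^\nu$-a.s.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{T1}.}
Put $h=\BK[\nu]$.

\emph{Necessity.} Let $\tr u=\nu$. By \eqref{rep}, (P3) and (P4),
\begin{equation}\label{mod}
u\le h,\qquad u/h\to1\quad P^\nu\text{-a.s.},\qquad u(x)=h(x)E^\nu_xe^{-I(W_u)} .
\end{equation}
By \eqref{rep} and (P1), $E_{x_0}^\nu I(W_uu/h)\le1$. So $I(W_u)<\infty$ $P^\nu$-a.s. Lemma \ref{apriori}(iii) and \eqref{K2} give
\[
E^\nu_{x_0}\int_0^\tau e^{-I_t(W_u)}U_u(X_t)\,dt<\infty .
\]
Hence $I(U_u)<\infty$ a.s. Since $u/h\to1$, also $I(U_h)<\infty$ a.s.

\emph{Sufficiency.} Every positive solution of $L_Vv=\gd^{-q}v^m$ satisfies the Keller--Osserman bound $v\le C\gd^{-\beta}$, obtained from the usual barrier in $B_x$. By Harnack's inequality, $|\nabla v|\le C_2v/\gd$ with $C_2$ independent of $v$. Fix $a>0$ with $a^{m-1}C_2^q\le1$. Then $av$ is a subsolution of (E).

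Let $\nu$ be admissible, and take the domains $D_n$ smooth. Let $0<v_n\le h/a$ solve $L_Vv_n=\gd^{-q}v_n^m$ in $D_n$, with boundary values $h/a$. By the Feynman--Kac formula,
\[
av_n(x)\ge h(x)E_x^\nu e^{-I(U_{h/a})}>0 .
\]
A subsequence converges to a solution $v$ in $\Gw$ with the same bounds. By (P5), $av/h\to1$ $P^\nu$-a.s.

Since $q<2$, the method of sub and supersolutions \cite{AC} applies in $D_n$. Together with interior estimates, it gives a solution $u$ of (E) with $av\le u\le h$. Then $u$ has a trace $\nu'\le\nu$, and $d\nu'/d\nu=1$ by (P3).

\emph{Uniqueness and monotonicity.} Let $\tr u=\nu$. Since $u\le h$ and $P^u\ll P^\nu$, Proposition \ref{comp}(ii) shows that, for every positive solution $v$,
\begin{equation}\label{dom}
\liminf v/h\ge1\quad P^\nu\text{-a.s.}\quad\Longrightarrow\quad u\le v .
\end{equation}
If $\tr v=\nu'\ge\nu$, then $P^\nu\ll P^{\nu'}$. So \eqref{mod}, applied to $v$, verifies the hypothesis of \eqref{dom}. \qed

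\medskip
For the rest of this section, $u$ is an arbitrary positive solution and $W=W_u$. We write $u=\BK^W[\mu]$ and let $\Theta$ be as in Lemma \ref{reg}. Thus $S(u)=\{\Theta=0\}$. Put
\[
\CN(u)=\{\nu\text{ admissible}:u_\nu\le u\}.
\]

\begin{lemma}\label{fatou}
Let $0\ne\nu\in\mathfrak M_+$, $h=\BK[\nu]$ and $\hat U=U_{\min(u,h)}$. Assume that $I(\hat U)<\infty$ $P^\nu$-a.s. Then there is a Borel function $\ell:\bdw\to[0,1]$ such that $\min(u/h,1)\to\ell(X_\tau)$ $P^\nu$-a.s., and $\tr\min(u,h)=\ell\nu$. Moreover the following are equivalent:
\[
{\rm(a)}\ \ \ell=1\ \ \nu\text{-a.e.};\qquad{\rm(b)}\ \ \Theta\nu\le\mu;\qquad{\rm(c)}\ \ \nu\in\CN(u).
\]
\end{lemma}

\begin{proof}
We have $\CL^h(u/h)=Wu/h$, and $W\le C\hat U$ on $\{u\le h\}$. Hence $e^{-CI_t(\hat U)}\min(u/h,1)(X_t)$ is a positive supermartingale. So $\min(u/h,1)$ converges a.s., and by (P2) the limit is a function of $X_\tau$. For $\phi\in C(\overline\Gw)$,
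\[
\int_{\partial D_n}\phi\min(u,h)\,d\omega_n=h(x_0)E^\nu_{x_0}\big[(\phi\min(u/h,1))(X_{T_n})\big]\to\int\phi\,\ell\,d\nu .
\]

(a)$\Rightarrow$(b). By (P4) and Fatou's lemma, $u(x)\ge h(x)E^\nu_xe^{-I(W)}$. By Lemma \ref{reg}(i), this means $\BK^W[\mu]\ge\BK^W[\Theta\nu]$, whence $\mu\ge\Theta\nu$.

(b)$\Rightarrow$(a). Now $u(x)/h(x)\ge E_x^\nu e^{-I(W)}$. By (P5), $\ell(X_\tau)=1$ a.s. on $\{I(W)<\infty\}$. On the other hand, if $\ell(X_\tau)<1$, the path eventually stays in $\{u<h\}$, where $W\le C\hat U$. Then $I(W)<\infty$. So $\ell(X_\tau)=1$ a.s.

(a)$\Rightarrow$(c). Condition (a) and the hypothesis give $I(U_h)<\infty$ a.s. Apply Lemma \ref{band} and \eqref{dom}.

(c)$\Rightarrow$(a). This follows from \eqref{mod}.
\end{proof}

By Lemma \ref{band}, the hypothesis of Lemma \ref{fatou} holds for every nonzero admissible $\nu$. Therefore
\begin{equation}\label{N}
\CN(u)=\{\nu\text{ admissible}:\Theta\nu\le\mu\}.
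\end{equation}
In particular $\CN(u)$ contains the supremum of any two of its elements, and every measure below one of its elements.

\begin{lemma}\label{lower}
The measure $\mu$ is admissible. There is $c>0$ such that, for every $o\in\Gw$, some $\nu\in\CN(u)$ satisfies $u_\nu(o)\ge c\,u(o)$.
\end{lemma}

\begin{proof}
Let $d\mu_o=K^W(o,\xi)\,d\mu$, $d\nu=d\mu_o/K(o,\xi)$ and $h=\BK[\nu]$. In the notation of Proposition \ref{key},
\[
u=\int K_o^Wd\mu_o,\qquad h=\int K_o\,d\mu_o,\qquad u(o)=h(o)=\mu_o(\bdw).
\]
Choose $s\le m-1$ so small that Proposition \ref{key} applies with $U=U_u$. By H\"older's inequality,
\[
h^{1+s}u^{-s}\le\int K_o\,(K_o/K_o^W)^s\,d\mu_o .
\]
Also $\hat U=U_u\min(1,h/u)^{m-1}\le U_u(h/u)^s$. So (P1) and \eqref{K1} give
\begin{equation}\label{energy}
E_o^\nu I(\hat U)=\frac1{u(o)}\int_\Gw G(o,\cdot)\,\hat Uh\,dz\le C,
\end{equation}
with $C$ independent of $o$. By Lemma \ref{reg}(i), $\Theta\nu\le\mu$. Hence $\nu\in\CN(u)$ by Lemma \ref{fatou}. For $o=x_0$ we have $\nu=\mu$, so $\mu$ is admissible.

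We have $u_\nu\le\min(u,h)$ and $u\le M\gd^{-\beta}$. By Lemma \ref{apriori}(ii), $W_{u_\nu}\le C'\hat U$ with $C'$ independent of $o$. By \eqref{mod}, \eqref{energy} and Jensen's inequality, $u_\nu(o)\ge e^{-CC'}u(o)$.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{T2}.}
(i) Let $\nu\neq0$ be admissible, and let $\ell$ be as in Lemma \ref{fatou}. The measure $\ell\nu$ is admissible, and $\BK[\ell\nu]/\BK[\nu]\to\ell(X_\tau)$ $P^\nu$-a.s. If $\ell\nu\ne0$, it follows that $\liminf u/\BK[\ell\nu]\ge1$ $P^{\ell\nu}$-a.s. Hence $\ell\nu\in\CN(u)$. If $\nu\in\CN(u)$, then $\ell\nu=\nu$. Consequently
\[
\Tr u\,(E)=\sup_{\nu\in\CN(u)}\nu(E).
\]
As $\CN(u)$ is directed, this is a measure. By \eqref{N}, $\CN(u)$ contains every admissible measure carried by $S(u)$. By Lemmas \ref{lower} and \ref{band}, it also contains the measures
\[
\nu^n=\Theta^{-1}\mathbf 1_{\{\Theta\ge1/n\}}\,\mu .
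\]
Thus $\Tr u=\Theta^{-1}\mu$ off $S(u)$, and (i) follows. We also see that
\begin{equation}\label{N2}
\CN(u)=\{\nu\text{ admissible}:\nu\le\Tr u\}.
\end{equation}

(ii) The family $\{u_\nu:\nu\in\CN(u)\}$ is directed and locally bounded in $C^{1,1/2}$. So its supremum $u_*$ is a solution, and $u_{\nu_n}\uparrow u_*$ for some increasing sequence $\nu_n\in\CN(u)$. By Lemma \ref{lower}, $cu\le u_*\le u$. We verify the remaining hypothesis of Proposition \ref{comp}(i).

By Lemma \ref{reg}(iii), $\Theta(X_\tau)>0$ $P^u$-a.s. on $\{I(W)<\infty\}$. Let $k_n=\BK^W[\Theta\nu^n]$, so that $k_n\le\BK[\nu^n]$. By (P2), the restriction of $P_x^u$ to the event $\{\Theta(X_\tau)\ge1/n\}$ is a multiple of $P_x^{k_n}$. By (P4), $P_x^{k_n}\ll P_x^{\nu^n}$. So (P3) and \eqref{mod} give, $P^u$-a.s. on this event,
\[
\frac{u_*}u\ge\frac{u_{\nu^n}}{\BK[\nu^n]}\cdot\frac{k_n}u\to1 .
\]
Proposition \ref{comp}(i) now yields $u_*=u$.

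(iii) If $u\le v$, then $\Tr u\le\Tr v$ by definition. Conversely, $\Tr u\le\Tr v$ implies $\CN(u)\subset\CN(v)$ by \eqref{N2}, and then $u\le v$ by (ii).

Finally, suppose that $u$ vanishes off a compact set $F$. Then every $\nu\in\CN(u)$ is supported in $F$, and one of these measures is nonzero. So $F$ is not negligible. Conversely, if $F$ is not negligible, it carries an admissible $\nu\ne0$, and $u_\nu$ vanishes off $F$. \qed

\section{Two examples}

In this section $\Gw$ is smooth. For $\nu\in\mathfrak M_+$, the Wolff potential is
\[
\mathcal W\nu(\xi)=\int_0^1\Big(\frac{\nu(B(\xi,r))}{r^{N-1-\sigma m'}}\Big)^{m-1}\frac{dr}r .
\]
The exponent $\sigma$ of Theorem \ref{T3} is less than $1$. For $\sigma>0$, let $\mathcal X=W^{\sigma,m'}(\bdw)$ and let $\mathcal X^*_+$ be the set of positive measures in its dual. We use three known facts.
\begin{itemize}
\item $\nu\in\mathcal X_+^*$ if and only if $\int\mathcal W\nu\,d\nu<\infty$ \cite[Chapter 4]{AH}.
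\item A Borel set has zero capacity if and only if it is null for all $\nu\in\mathcal X^*_+$ \cite{AH}.
\item A finite measure vanishing on sets of zero capacity is an increasing limit of elements of $\mathcal X^*_+$ \cite{FP}.
\end{itemize}

\subsection{The Hardy potential}
\ \medskip

\noindent\textbf{Proof of Theorem \ref{T3}.}
Note that $\sigma m'=1-\alpha+\beta$. It is known \cite{GV,MM} that
\[
G(x_0,z)\sim\gd(z)^\alpha\ \text{ near }\bdw,\qquad K(z,\xi)\sim\gd(z)^\alpha|z-\xi|^{2-N-2\alpha}.
\]

Let $\nu$ be admissible. For $z$ in an interior cone at $\xi$ with $\gd(z)\sim r$, we have $G(x_0,z)K(z,\xi)\sim r^{2-N}$ and $\BK[\nu](z)\gtrsim r^{2-N-\alpha}\nu(B(\xi,r))$. Restricting \eqref{adm} to the cone gives
\[
\int_0^1\min\Big\{1,\frac{\nu(B(\xi,r))}{r^{N-1-\sigma m'}}\Big\}^{m-1}\frac{dr}r<\infty\quad\text{for $\nu$-a.e. }\xi .
\]
Since $\nu(B(\xi,r))$ is monotone in $r$, the quotient tends to $0$ as $r\to0$. Hence $\mathcal W\nu<\infty$ $\nu$-a.e.

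If $\sigma\le0$, we get $\nu(B(\xi,r))=o(r^{N-1})$ $\nu$-a.e., which forces $\nu=0$. By Theorem \ref{T2}(ii), there is no positive solution. If $\sigma>0$, then $\nu$ is the increasing limit of the measures $\mathbf 1_{\{\mathcal W\nu\le j\}}\nu\in\mathcal X^*_+$. So it vanishes on sets of zero capacity.

For the converse we may assume $\nu\in\mathcal X^*_+$, by Lemma \ref{band}. Let
\[
a(t)=\big\|t^{1-N}\nu(B(\cdot,t))\big\|_{L^m(\bdw)} .
\]
Then $a(t')\lesssim a(t)$ for $t'\ge t$. If $\mathbf n_\xi$ is the inward normal at $\xi$, then for small $t$
\[
\BK[\nu](\xi+t\mathbf n_\xi)\lesssim t^{1-\alpha}\sum_{j\ge0}2^{-j(2\alpha-1)}(2^jt)^{1-N}\nu(B(\xi,2^jt)).
\]
As $\alpha>1/2$, the $L^m(\bdw)$ norm of the left side is $\lesssim t^{1-\alpha}a(t)$. Therefore
\[
\int_\Gw G(x_0,\cdot)\,\gd^{-q}\BK[\nu]^mdz\lesssim\int_0^1t^{\sigma m}a(t)^m\frac{dt}t\lesssim\int\mathcal W\nu\,d\nu<\infty .
\]
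Condition \eqref{adm} follows by Fubini's theorem. The statement on removable sets now follows from Theorem \ref{T2}. \qed

\subsection{The viscous Hamilton--Jacobi equation}
Now $V=0$, $p=0$ and $m=q$. Let $\omega$ be the harmonic measure at $x_0$, and write $k=q'>2$. Every solution satisfies the estimate
\begin{equation}\label{lions}
|\nabla u|\le C(N,q)\,\gd^{-1/(q-1)}=C(N,q)\,\gd^{1-k};
\end{equation}
see \cite{Lio,NV}.

\begin{lemma}\label{flux}
Let $\zeta\in\mathcal X$, $0\le\zeta\le1$, $\zeta\not\equiv0$. Let $\CN$ be a directed family of admissible measures, not all zero, with $A:=\sup_\CN\int\zeta^kd\nu<\infty$. Then $u=\sup_\CN u_\nu$ is a finite solution, and $\int\zeta^kd(\Tr u)\le A$.
\end{lemma}

\begin{proof}
Let $Z$ be the harmonic extension of $\zeta$. Since $\sigma=1-2/k$, we have $\int\gd|\nabla Z|^k<\infty$. Moreover $Z\to\zeta$ nontangentially outside a set of zero capacity.

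Let $\Phi=\min(G(x_0,\cdot),t_0)\sim\gd$, with $t_0$ small. The gradient lines of $\Phi$ give coordinates $(\xi,t)\in\bdw\times(0,t_0)$ in $\{\Phi<t_0\}$, with $t=\Phi$. In these coordinates the harmonic measure of $\{\Phi>t\}$ is $\omega$, and $\nabla\Phi\cdot\nabla v\,dx=\partial_tv\,d\omega\,dt$. Put $Z_\ve=Z(\xi,\ve)$ and $D=\int_0^t|\partial_tZ|$. Since $k>2$, Hardy's inequality gives $\iint t^{1-k}D^kd\omega\,dt<\infty$.

Let $v$ be any positive solution. Testing the equation with $(\Phi-\ve)_+Z^k$, we get
\begin{multline}\label{id}
\int Z_\ve^k\,v(\cdot,\ve)\,d\omega=\int Z_\ve^k\,v(\cdot,t_0)\,d\omega+\int_\ve^{t_0}\!\!\int(Z^k-Z_\ve^k)\,\partial_tv\,d\omega\,dt\\
+\int_\Gw(\Phi-\ve)_+\big(Z^k|\nabla v|^q+\nabla v\cdot\nabla Z^k\big)dx .
\end{multline}
For every $a>0$, Young's inequality and \eqref{lions} give
\begin{gather*}
\Phi|\nabla v||\nabla Z^k|\le a\,\Phi Z^k|\nabla v|^q+C_a\Phi|\nabla Z|^k,\\
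|Z^k-Z_\ve^k||\partial_tv|\le C(Z^{k-1}D+D^k)|\nabla v|\le a\,\Phi Z^k|\nabla v|^q+C_at^{1-k}D^k,
\end{gather*}
the latter for $\ve<t<t_0$. Suppose that $\int\Phi Z^k|\nabla v|^q<\infty$. By dominated convergence, the left side of \eqref{id} has a limit $\mathcal F(v)$ as $\ve\to0$, and
\begin{equation}\label{F}
\mathcal F(v)=\int\zeta^kv(\cdot,t_0)\,d\omega+\int_\Gw\mathcal G_v\,dx .
\end{equation}
Here, with $\zeta$ extended as a constant along gradient lines,
\begin{align*}
\mathcal G_v&=\Phi Z^k|\nabla v|^q+\Phi\nabla v\cdot\nabla Z^k+(Z^k-\zeta^k)\nabla\Phi\cdot\nabla v\\
&\ge\tfrac12\Phi Z^k|\nabla v|^q-\mathcal R,
\end{align*}
and $\mathcal R\in L^1(\Gw)$ does not depend on $v$.

By \eqref{rep}, this applies to $v=u_\nu$. Under $P^\xi_{x_0}$, the exit point from $\{\Phi>\ve\}$ has density $\lesssim\ve|x-\xi|^{-N}$. So, for $\xi$ outside a set of zero capacity, the value of $Z$ at the exit point tends to $\zeta(\xi)$ in probability. Together with \eqref{mod} and Theorem \ref{T3}, this gives
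\[
\mathcal F(u_\nu)=\int\zeta^kd\nu .
\]

Now \eqref{F} bounds $\min_\xi u_\nu(\xi,t_0)$ uniformly for $\nu\in\CN$. By \eqref{lions}, $u$ is finite. It is the $C^1_{\rm loc}$ limit of a sequence $u_{\nu_n}$ with $\nu_n\in\CN$. Fatou's lemma in \eqref{F} shows that $\int\Phi Z^k|\nabla u|^q<\infty$ and $\mathcal F(u)\le A$. By its definition as a limit, $\mathcal F$ is monotone. Hence $\int\zeta^kd\nu=\mathcal F(u_\nu)\le A$ for every $\nu\in\CN(u)$.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{T4}.}
By Theorem \ref{T2}(iii), we only have to identify the range.

Let $\Lambda\ne0$ satisfy (a) and (b). The family $\CN=\{\nu\in\mathfrak M_+:\nu\le\Lambda\}$ is directed, and its members are admissible by Theorem \ref{T3}. Its supremum is $\Lambda$. Indeed, $\Lambda$ is $\sigma$-finite on $\{\zeta>0\}$, and $\CN$ contains every element of $\mathcal X^*_+$ carried by $\{\zeta=0\}$. Lemma \ref{flux} provides a solution $u$ with
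\[
\Tr u\ge\Lambda,\qquad\int\zeta^kd(\Tr u)\le\int\zeta^kd\Lambda<\infty .
\]
So the two measures agree on $\{\zeta>0\}$. On subsets of $\{\zeta=0\}$, both are $0$ or $\infty$ according as the capacity is zero or positive. Thus $\Tr u=\Lambda$.

Conversely, let $\Lambda=\Tr u$. Property (a) follows from Theorem \ref{T3}. The set $\mathcal C=\CN(u)\cap\mathcal X^*$ is convex, by \eqref{N}. We claim that it is closed in $\mathcal X^*$.

Let $\nu_n\in\mathcal C$ converge to $\nu$. The Poisson operator maps $\mathcal X^*=W^{-\sigma,q}(\bdw)$ continuously into $L^q(\Gw;\gd^{1-q}dx)$ \cite{MV2}. Since $u_{\nu_n}\le u$, Lemma \ref{apriori} gives $|\nabla u_{\nu_n}|\le C\,\BK[\nu_n]/\gd$ with $C$ independent of $n$. So the functions $\gd|\nabla u_{\nu_n}|^q$ are uniformly integrable. Along a subsequence we may pass to the limit in \eqref{rep}, and we find $u_\nu\le u$. This proves the claim.

Let $\{\zeta_j\}$ be a sequence which is dense, for the norm of $\mathcal X$, in the set
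\[
\mathcal Z=\Big\{\zeta'\in\mathcal X:0\le\zeta'\le1,\ \int\zeta'^{\,k}d\Lambda<\infty\Big\}.
\]
If the numbers $a_j>0$ are small enough, then $\zeta=\sum a_j\zeta_j\in\mathcal Z$. Every element of $\mathcal Z$ vanishes quasi-everywhere on $\{\zeta=0\}$.

Let $\nu\in\mathcal X_+^*$ be carried by $\{\zeta=0\}$, and suppose that $\nu\notin\mathcal C$. As $\mathcal X$ is reflexive, the Hahn--Banach theorem gives $\phi\in\mathcal X$ with
\[
0\le\sup_{\nu'\in\mathcal C}\int\phi\,d\nu'<\int\phi\,d\nu .
\]
The set $\mathcal C$ is stable under restriction to $\{\phi>0\}$, and every element of $\CN(u)$ is an increasing limit of elements of $\mathcal C$. So the supremum equals $\int\phi_+d\Lambda$, and $\min(\phi_+,1)\in\mathcal Z$. Then $\phi\le0$ $\nu$-a.e., a contradiction.

Hence every $\nu\in\mathcal X^*_+$ carried by $\{\zeta=0\}$ lies below $\Lambda$. It follows that $\Lambda$ is infinite on each subset of $\{\zeta=0\}$ of positive capacity. If $\zeta\equiv0$, we would get $u\ge u_{j\omega}\equiv j$ for every $j$, which is absurd. This proves (b). \qed

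\end{document}
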